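\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{Tmain}{Theorem \ref{main}}
\newtheorem*{Tthin}{Theorem \ref{thin}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\newcommand{\maintext}{Let $w,h\ge 3$ and $n\le wh-3$. Then the map
\[
H_1\big(SC_n(R_{w,h})\big)\to H_1\big(C_n(\R^2)\big)
\]
induced by inclusion is an isomorphism.}

\newcommand{\thintext}{Let $w\ge 2$. The group $H_1\big(SC_n(R_{w,2})\big)$ is free abelian, of rank $n-1$ when $1\le n\le 2w-2$, of rank $w-1$ when $n=2w-1$, and of rank $0$ when $n\ge 2w$.}

\title{Rotations and the first homology of square-section braid groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

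\begin{document}
\maketitle

\begin{abstract}
Pham, Wawrykow, and Zweiback proved that for $w,h\ge 3$ and $n\le wh-3$, the space of $n$ unlabeled unit squares in a $w$ by $h$ rectangle has the same first homology as the space of $n$ unlabeled points in the plane.
We give a short, elementary proof.
The homology is generated by loops that rotate the contents of a $2$ by $2$ block, and one identity compares the rotations of neighboring blocks.
The same two facts recover the first homology for all other $n$, $w$, and $h$.
\end{abstract}

\section{Introduction}

We give a new proof of the main theorem of Pham, Wawrykow, and Zweiback \cite{PWZ}, which says that the braid group of $n$ unit squares in a $w$ by $h$ rectangle has the same abelianization as Artin's braid group when $w,h\ge 3$ and $n\le wh-3$.
Their argument carries two spectral sequences through several nested inductions, starting from a separate computation for rectangles of height two.
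We work directly with loops of sliding squares and treat all such rectangles at once.
Apart from cellular approximation, the only outside fact we need is the abelianization of the braid group.

\subsection{Squares in a rectangle}

We keep the notation of \cite{PWZ}, and we position the $w$ by $h$ rectangle $R_{w,h}$ so that the center of a unit square ranges over $[1,w]\times[1,h]$.

\begin{defn}
For positive integers $n$, $w$, and $h$, let $SF_n(R_{w,h})$ be the space of $n$-tuples of points $(x_i,y_i)\in[1,w]\times[1,h]$ such that
\[
|x_i-x_j|\ge 1\quad\text{or}\quad |y_i-y_j|\ge 1\qquad\text{whenever } i\ne j.
\]
Let $SC_n(R_{w,h})$ be its quotient by the symmetric group. The fundamental group of $SC_n(R_{w,h})$ is called the \emph{square-section braid group}.
\end{defn}

Thus $SC_n(R_{w,h})$ is a subspace of $C_n(\R^2)$, the space of $n$-element subsets of the plane, whose fundamental group is the braid group $Br_n$.
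By Artin's presentation \cite{Artin}, for $n\ge 2$ the group $H_1\big(C_n(\R^2)\big)$ is infinite cyclic and is generated by the class of any half-twist.
All homology has integer coefficients.

\subsection{Main results}

The three statements below appear in \cite{PWZ}; our contribution is their proof.

\begin{thm}\label{main}
\maintext
\end{thm}

Our method also covers the larger values of $n$, for which \cite{PWZ} relies on \cite{AG,AGK}.

\begin{cor}\label{table}
Let $w,h\ge 3$. The group $H_1\big(SC_n(R_{w,h})\big)$ is free abelian. Its rank is $1$ when $2\le n\le wh-3$, is $(w-1)(h-1)+1$ when $n=wh-2$, is $(w-1)(h-1)$ when $n=wh-1$, and is $0$ otherwise.
\end{cor}

A rectangle of height one gives an empty or contractible space, which leaves height two.

\begin{thm}\label{thin}
\thintext
\end{thm}

\subsection{Earlier work on squares and graphs}

\emph{Square configuration spaces:}
The range $n\le w,h$ goes back to Plachta \cite{Plachta}.
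Alpert, Bauer, Kahle, MacPherson, and Spendlove showed that $SF_n(R_{w,h})$ deformation retracts onto a cube complex \cite[Theorem 3.5]{ABKMS}; our Lemma~\ref{walks} is a weak form of this, which we prove directly.
Alvarado-Gardu\~no, Gonz\'alez, and Kahle \cite{AGK} and Alvarado-Gardu\~no and Gonz\'alez \cite{AG} found presentations of square-section braid groups for $n\ge wh-2$ and for most $n$ in height two.
The zigzag path in our Proposition~\ref{generation} is the spanning tree on which \cite{AGK} builds the gradient field of Farley and Sabalka \cite{FS}.
The ordered spaces are studied by Gonz\'alez, Kahle, and Wawrykow \cite{GKW}.

From \cite{PWZ} we take the plan of finding local generators and then identifying them, as well as the loops themselves.
Our $2$-rotations, $3$-rotations, and $T$-exchanges are their orbiting pair, orbiting triple, and orbiting pair $T$ classes, and they also use the case $\epsilon=0$ of our Lemma~\ref{lasso}.

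\emph{Graph configuration spaces:}
Ko and Park \cite{KP} computed the first homology of graph braid groups.
Harrison, Keating, Robbins, and Sawicki \cite{HKRS} gave a second computation, and it is the closest precedent for our method.
Lemma~\ref{lasso} is their lasso relation, written for a $4$-cycle that may carry an extra square, and Lemma~\ref{singletons} is a form of their Fact~1.
They too combine these two facts to compare exchanges at different places.
Their theorems concern graphs that are sufficiently subdivided for the number of particles, which our grids are not, so we cannot quote them.

\subsection{Proof strategy and outline}

Section~\ref{tools} establishes two facts that hold in every rectangle.
First, $H_1$ is generated by rotations of $2$ by $2$ blocks.
Indeed, modulo rotations every loop can be pushed onto a single path through the grid, and squares confined to a path cannot braid.
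Second, the exchange of two squares in a $T$-tetromino is a difference of two rotations.

Section~\ref{thin section} applies these facts in height two.
Section~\ref{main section} proves Theorem~\ref{main} and depends only on Section~\ref{tools}.
There a rotation is insensitive to the positions of the other squares, and a $T$-tetromino lying across two neighboring blocks identifies their rotations.
Section~\ref{full section} handles nearly full rectangles.

\section{Slides, rotations, and the lasso relation}\label{tools}

In this section, we find generators for $H_1\big(SC_n(R_{w,h})\big)$ and a relation among them. Here $n$, $w$, and $h$ are arbitrary.

\subsection{Slides}

Let $G$ be the grid graph on $\{1,\dots,w\}\times\{1,\dots,h\}$, whose vertices we call \emph{sites}.
A set of $n$ sites is a point of $SC_n(R_{w,h})$.
A \emph{slide} $u\to v$ moves a square from a site $u$ to an adjacent empty site $v$, and a \emph{walk} is a sequence of slides.
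We compose walks from left to right, write $\bar\alpha$ for the reverse of $\alpha$, and write $\simeq$ for homotopy relative to endpoints.

Two slides along disjoint edges of $G$ take place in dominoes that do not overlap, so they can be run independently of each other.
It follows that \emph{walks involving disjoint sets of sites commute up to homotopy}.

\begin{lem}\label{walks}
The group $H_1\big(SC_n(R_{w,h})\big)$ is generated by closed walks.
\end{lem}

\begin{proof}
The hyperplanes $x_i=m$ and $x_i-x_j=m$, for $m\in\Z$, cut $\R^n$ into its standard triangulation.
The vertices are the integer points, and each edge increases some set of coordinates by $1$.
Do the same for the $y$-coordinates, and give $\R^{2n}$ the product cell structure.
The inequalities defining $SF_n(R_{w,h})$ make it a subcomplex.
By cellular approximation, every loop in $SC_n(R_{w,h})$ is therefore freely homotopic to the image of an edge path.

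Along an edge, some set of squares moves one step to the right, or one step up; say to the right.
Moving these squares one at a time, rightmost first, gives a walk with the same endpoints.
In both motions each square stays in its row, and each row keeps its order with gaps of at least $1$.
These conditions define a convex subset of $SF_n(R_{w,h})$, so the edge is homotopic to the walk.
\end{proof}

When a closed walk takes place inside a given set $U$ of sites, we call the squares outside $U$ its \emph{singletons}.

\begin{lem}\label{singletons}
The homology class of a closed walk inside $U$ is unchanged if its singletons are rearranged within the components of $G\setminus U$.
\end{lem}

\begin{proof}
A slide in $G\setminus U$ commutes with the walk, so it does not change the class.
It remains to recall why two sets $A$ and $B$ of equally many vertices in a connected graph are joined by slides.
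Let $v$ be a leaf of a spanning tree.
If exactly one of $A$ and $B$ contains $v$, then in the other set slide the square nearest to $v$ along the tree onto $v$.
The two sets now agree at $v$, so we may delete $v$ and repeat.
\end{proof}

\subsection{Generation by rotations}

\begin{defn}
A \emph{block} is a $2$ by $2$ array of sites.
A \emph{rotation} in a block $Q$ is a closed walk made of four counterclockwise slides along sides of $Q$.
It is a \emph{$k$-rotation} if $Q$ holds $k$ squares, where $k\in\{1,2,3\}$.
\end{defn}

Rotations are easy to list.
If $k=1$ or $k=3$, exactly one counterclockwise slide is available at each moment, and four of them carry the single square, or the single hole, once around $Q$.
If $k=2$, call the corners $v_1,v_2,v_3,v_4$ in counterclockwise order.
The slides $v_1\to v_2$ and $v_3\to v_4$, in either order, lead from $\{v_1,v_3\}$ to $\{v_2,v_4\}$.
The slides $v_2\to v_3$ and $v_4\to v_1$, in either order, lead back.
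This accounts for all counterclockwise slides, and by commutation the orders do not matter.

Hence \emph{every counterclockwise slide in $Q$ belongs to a rotation, and every rotation uses each side of $Q$ once}.
Moreover, the homology class of a $k$-rotation depends only on $Q$, $k$, and the set $S$ of singletons.
We denote it by $\rho_k(Q;S)$.
A lone square in a block moves in a convex region, so
\begin{equation}\label{rho1}
\rho_1(Q;S)=0.
\end{equation}

\begin{prop}\label{generation}
The group $H_1\big(SC_n(R_{w,h})\big)$ is generated by rotations.
\end{prop}

\begin{proof}
Let $P$ be the zigzag path through all the sites.
It consists of all horizontal edges of $G$ and of one vertical edge between each two consecutive rows, taken alternately at the right and left ends.
By Lemma~\ref{walks} it is enough to consider a closed walk.

Suppose that the walk contains a slide along a vertical edge $e$ not in $P$.
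Let $Q$ be the block that has $e$ as a side and extends from $e$ toward the vertical edge of $P$ between the same two rows.
The slide belongs to a rotation in $Q$ or to the reverse of one.
Replace it by the three slides that go the other way around this loop.
This changes the homology class by a rotation class, up to sign.
Two of the new slides are horizontal, and the third is one column closer to the vertical edge of $P$.
Repeating this, we reach a closed walk that uses only edges of $P$.

We claim that such a walk is null-homotopic.
Number the sites $1,\dots,wh$ along $P$, and let the \emph{weight} of a set of sites be its sum.
Each slide changes the weight by $\pm1$.
If the walk is not constant, choose a moment of maximal weight.
The walk arrives there by a slide $i-1\to i$ and leaves by a slide $j\to j-1$.
If $i=j$, cancel the two slides.
Otherwise, at that moment $i$ and $j$ are occupied while $i-1$ and $j-1$ are empty, so the two edges are disjoint.
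We may then swap the two slides, which lowers the weight at that moment by $2$.
In both cases the sum of the weights along the walk decreases, so the process ends with a constant walk.
\end{proof}

\subsection{The lasso relation}

\begin{defn}
Let $T$ be a $T$-tetromino of sites, consisting of a center $o$ and three neighbors $p,q,r$ of $o$ in counterclockwise order.
A \emph{$T$-exchange} is a closed walk in which two squares in $T$ move by
\[
\{q,o\}\to\{q,p\}\to\{o,p\}\to\{r,p\}\to\{r,o\}\to\{r,q\}\to\{q,o\}.
\]
\end{defn}

Permuting $p,q,r$ cyclically changes only the starting point of this loop, so its class depends only on $T$ and the singletons.

\begin{lem}\label{lasso}
Let $Q$ be a block that shares three sites with $T$, and write $Q\setminus T=\{c\}$ and $T\setminus Q=\{r\}$.
Consider a $T$-exchange with $\epsilon\in\{0,1\}$ singletons at $c$, and let $S$ be the set of its other singletons.
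Its class is
\[
\rho_{2+\epsilon}(Q;S)-\rho_{1+\epsilon}\big(Q;S\cup\{r\}\big).
\]
\end{lem}

\begin{proof}
Name the sites so that $o,p,c,q$ run counterclockwise around $Q$.
Then $p,q,r$ run counterclockwise around $o$, and up to turning the picture we have
\[
\begin{array}{ccc} & q & c\\ r & o & p\end{array}
\qquad\text{or}\qquad
\begin{array}{cc} q & c\\ o & p\\ r & \end{array}.
\]
The $T$-exchange is $\alpha\,e\,\beta\,\bar e$, where
\[
\alpha=(o\to p)(q\to o),\qquad e=(o\to r),\qquad \beta=(p\to o)(o\to q).
\]
Note that $\alpha$ runs counterclockwise in $Q$ and $\beta$ runs clockwise.
Set
\[
\gamma=\begin{cases}(p\to c)(c\to q)&\text{if }\epsilon=0,\\ (c\to q)(p\to c)&\text{if }\epsilon=1.\end{cases}
\]
In both cases $\gamma$ is a pair of counterclockwise slides whose net effect is to empty $p$ and fill $q$.
It involves neither $o$ nor $r$, so it commutes with $e$.
Thus $e\simeq\gamma\,e\,\bar\gamma$, and
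\[
\alpha\,e\,\beta\,\bar e\;\simeq\;(\alpha\gamma)\;e\;(\bar\gamma\beta)\;\bar e.
\]
Here $\alpha\gamma$ is a $(2+\epsilon)$-rotation with $r$ empty, and $\bar\gamma\beta$ is the reverse of a $(1+\epsilon)$-rotation with $r$ occupied.
\end{proof}

\section{$H_1\big(SC_n(R_{w,2})\big)$}\label{thin section}

In this section, we treat rectangles of height two.

\begin{Tthin}
\thintext
\end{Tthin}

For $n=1$ the space is convex, and the cases $n\ge 2w-1$ are part of Proposition~\ref{full}.
We therefore assume that $2\le n\le 2w-2$, and we exhibit a basis with $n-1$ elements.

Let $Q_x$ be the block in columns $x$ and $x+1$, and let $T_x=\{(x,1),(x+1,1),(x+2,1),(x+1,2)\}$.
List these sets from left to right:
\[
(U_0,U_1,\dots,U_{2w-4})=(Q_1,T_1,Q_2,T_2,\dots,T_{w-2},Q_{w-1}).
\]
The complement of $U_j$ has $j$ sites on the left and $2w-4-j$ sites on the right, and each side is connected or empty.
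Let $g_{j,a}$ be the class of the $2$-rotation or $T$-exchange in $U_j$ with $a$ singletons on the left.
It is well defined by Lemma~\ref{singletons}, and it exists exactly when
\[
0\le a\le n-2\qquad\text{and}\qquad a\le j\le a+(2w-2-n).
\]

\begin{prop}\label{thin generators}
The class $g_a:=g_{j,a}$ does not depend on $j$, and $g_0,\dots,g_{n-2}$ generate $H_1\big(SC_n(R_{w,2})\big)$.
\end{prop}

\begin{proof}
Suppose that $g_{j,a}$ and $g_{j+1,a}$ both exist.
Then $a\le j$ and $n-2-a\le 2w-5-j$, so the singletons fit outside $U_j\cup U_{j+1}$ with $a$ of them on the left.
Lemma~\ref{lasso} with $\epsilon=0$, together with \eqref{rho1}, gives $g_{j,a}=g_{j+1,a}$.

By Proposition~\ref{generation} and \eqref{rho1}, it remains to express a $3$-rotation in $Q_x$ in terms of the $g_a$.
Since $n\le 2w-2$, some site outside $Q_x$ is empty, and by Lemma~\ref{singletons} we may take it to be $(x-1,1)$ or $(x+2,1)$.
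Lemma~\ref{lasso} with $\epsilon=1$ then writes the $3$-rotation as the sum of a $2$-rotation in $Q_x$ and a $T$-exchange in $T_{x-1}$ or $T_x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thin}]
We show that the $g_a$ are linearly independent.
Adding a column on the right of the rectangle carries $g_a$ to $g_a$, so we may assume that $n\le 2w-3$.
Then $j$ can be chosen even, and each $g_a$ is represented by a $2$-rotation.

Let $\xi_1\le\dots\le\xi_n$ be the $x$-coordinates of the squares in a configuration.
Two squares at horizontal distance less than $1$ have $y$-coordinates $1$ and $2$, so no three squares are pairwise this close.
Hence, if $\xi_{i+1}-\xi_i<1$, these two coordinates belong to a well-defined lower square and upper square.
For $1\le i\le n-1$, define $f_i\colon SC_n(R_{w,2})\to\R/2\Z$ by
\[
f_i=\begin{cases}x_{\mathrm{lower}}-x_{\mathrm{upper}}&\text{if }\xi_{i+1}-\xi_i<1,\\ 1&\text{otherwise.}\end{cases}
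\]
This is continuous because $1=-1$ in $\R/2\Z$.

Consider a $2$-rotation with $a$ singletons on the left.
The moving squares stay at horizontal distance at least $1$ from all singletons, so $f_i$ is constant for $i\ne a+1$.
The function $f_{a+1}$ runs from $-1$ to $1$ during the two horizontal slides and is constant during the two vertical ones.
Thus $f_i$ has degree $1$ on $g_{i-1}$ and degree $0$ on every other $g_a$, and the $g_a$ form a basis.
\end{proof}

\section{$H_1\big(SC_n(R_{w,h})\big)$ for $w,h\ge 3$}\label{main section}

In this section, we prove the main theorem.

\begin{Tmain}
\maintext
\end{Tmain}

We assume throughout that $w,h\ge 3$. This has the following consequence.

\begin{lem}\label{independent}
The class $\rho_k(Q;S)$ does not depend on $S$.
\end{lem}

\begin{proof}
Every site outside $Q$ lies in a row or a column that misses $Q$.
There is at least one such row and at least one such column, and each such row meets each such column.
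Therefore $G\setminus Q$ is connected, and Lemma~\ref{singletons} applies.
\end{proof}

We may thus write $\rho_k(Q)$. For $\epsilon\in\{0,1\}$, set
\[
\delta_\epsilon(Q)=\rho_{2+\epsilon}(Q)-\rho_{1+\epsilon}(Q)
\]
whenever both rotations exist.
Call two distinct blocks \emph{neighbors} if they share a side.
Every block has a neighbor, and any two blocks are joined by a chain of neighbors.

\begin{lem}\label{neighbors}
Let $Q$ and $Q'$ be neighbors, and let $\epsilon,\epsilon'\in\{0,1\}$ satisfy $0\le n-2-\epsilon-\epsilon'\le wh-6$.
Then $\delta_\epsilon(Q)=\delta_{\epsilon'}(Q')$, and this class is represented by a $T$-exchange.
\end{lem}

\begin{proof}
The six sites of $Q\cup Q'$ consist of a $T$-tetromino, marked by dots below, and two corners $c\in Q$ and $c'\in Q'$:
\[
\begin{array}{ccc} c & \bullet & c'\\ \bullet & \bullet & \bullet\end{array}
\]
Put two squares in the tetromino, $\epsilon$ squares at $c$, and $\epsilon'$ squares at $c'$.
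By hypothesis, the remaining squares fit outside $Q\cup Q'$.
Now apply Lemma~\ref{lasso} to the resulting $T$-exchange twice, once with $Q$ and once with $Q'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For $n=1$ both spaces are contractible, so let $2\le n\le wh-3$.
By \eqref{rho1} we have $\delta_0(Q)=\rho_2(Q)$.
By Proposition~\ref{generation}, the group $H_1\big(SC_n(R_{w,h})\big)$ is generated by the classes $\delta_0(Q)$ together with, when $n\ge 3$, the classes $\delta_1(Q)$.
We use Lemma~\ref{neighbors} to show that all these classes are equal.

Let $Q$ and $Q'$ be neighbors.
If $n=2$, the choice $(\epsilon,\epsilon')=(0,0)$ gives $\delta_0(Q)=\delta_0(Q')$.
If $n\ge 3$, then $0\le n-3\le wh-6$, so
\[
\delta_0(Q)=\delta_1(Q')\qquad\text{and}\qquad\delta_1(Q)=\delta_0(Q').
\]
We may also choose $(0,0)$ if $n=3$, since $wh\ge 9$, and $(1,1)$ if $n\ge 4$.
Either choice shows that the four displayed classes coincide.

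It follows that $H_1\big(SC_n(R_{w,h})\big)$ is cyclic, generated by a $2$-rotation.
In a $2$-rotation, two centers trade places by a half turn inside a convex region that contains no other center.
Its image in $Br_n$ is therefore a half-twist, which generates $H_1\big(C_n(\R^2)\big)\cong\Z$.
A surjection from a cyclic group onto $\Z$ is an isomorphism.
\end{proof}

\section{Further calculations}\label{full section}

In this section, we treat nearly full rectangles.
This completes the proofs of Corollary~\ref{table} and Theorem~\ref{thin}.

\begin{prop}\label{full}
Let $w,h\ge 2$, and let $b=(w-1)(h-1)$ be the number of blocks.
Then $H_1\big(SC_n(R_{w,h})\big)$ is trivial for $n\ge wh$ and is isomorphic to $\Z^b$ for $n=wh-1$.
If $w,h\ge 3$, it is isomorphic to $\Z^{b+1}$ for $n=wh-2$.
\end{prop}

\begin{proof}
If $n\ge wh$ there are no slides, so the group is trivial by Lemma~\ref{walks}.

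Let $n\in\{wh-2,wh-1\}$, and let $m$ be the center of a block $Q$.
We claim that no square is ever centered at $m$.
If one were, round each coordinate of each of the other centers to an integer, in the direction away from the corresponding coordinate of $m$ (upward in case of a tie).
Coordinates that differ by at least $1$ round to different integers, and we obtain $n-1$ distinct sites outside $Q$.
This forces $n\le wh-3$, proving the claim.
The total winding number of the centers about $m$ therefore defines a homomorphism $W_Q\colon H_1\big(SC_n(R_{w,h})\big)\to\Z$.
It takes the value $1$ on rotations in $Q$ and $0$ on rotations in other blocks.

If $n=wh-1$, each block has exactly one rotation class.
These $b$ classes generate by Proposition~\ref{generation}, and the maps $W_Q$ show that they are independent.

If $n=wh-2$ and $w,h\ge 3$, the generators are the classes $\rho_2(Q)$ and $\rho_3(Q)$.
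By Lemma~\ref{neighbors} with $\epsilon=\epsilon'=1$, the difference $\delta=\rho_3(Q)-\rho_2(Q)$ does not depend on $Q$ and is the class of a $T$-exchange.
A $T$-exchange transposes two squares, so the image of $\delta$ in $H_1\big(C_n(\R^2)\big)\cong\Z$ is odd, and $\delta$ has infinite order.
Since every $W_Q$ vanishes on $\delta$, the $b$ classes $\rho_2(Q)$ together with $\delta$ form a basis.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABKMS}
H.~Alpert, U.~Bauer, M.~Kahle, R.~MacPherson, and K.~Spendlove, \emph{Homology of configuration spaces of hard squares in a rectangle}, Algebr. Geom. Topol. \textbf{23} (2023), 2593--2626.

\bibitem{AG}
O.~Alvarado-Gardu\~no and J.~Gonz\'alez, \emph{Square-section braid groups and Higman--Neumann--Neumann extensions}, arXiv:2510.17707 (2025).

\bibitem{AGK}
O.~Alvarado-Gardu\~no, J.~Gonz\'alez, and M.~Kahle, \emph{A combinatorial genesis of the right-angled relations in Artin's classical braid groups}, arXiv:2504.12201 (2025).

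\bibitem{Artin}
E.~Artin, \emph{Theory of braids}, Ann. of Math. (2) \textbf{48} (1947), 101--126.

\bibitem{FS}
D.~Farley and L.~Sabalka, \emph{Discrete Morse theory and graph braid groups}, Algebr. Geom. Topol. \textbf{5} (2005), 1075--1109.

\bibitem{GKW}
J.~Gonz\'alez, M.~Kahle, and N.~Wawrykow, \emph{The 15 Puzzle and homological stability in the space direction}, arXiv:2602.21300 (2026).

\bibitem{HKRS}
J.~M. Harrison, J.~P. Keating, J.~M. Robbins, and A.~Sawicki, \emph{$n$-particle quantum statistics on graphs}, Comm. Math. Phys. \textbf{330} (2014), 1293--1326.

\bibitem{KP}
K.~H. Ko and H.~W. Park, \emph{Characteristics of graph braid groups}, Discrete Comput. Geom. \textbf{48} (2012), 915--963.

\bibitem{PWZ}
M.~Pham, N.~Wawrykow, and J.~Zweiback, \emph{The first homology of square-section braid groups}, arXiv:2610.12633 (2026).

\bibitem{Plachta}
L.~Plachta, \emph{Configuration spaces of squares in a rectangle}, Algebr. Geom. Topol. \textbf{21} (2021), 1445--1478.

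\end{thebibliography}

\end{document}
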